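# Morita rigidity and Tannaka duality for open groupoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that two open localic groupoids are Morita equivalent if and only if their quantales are Morita equivalent in the sense of ring theory. Every equivalence between the module categories comes from a unique biprincipal bibundle. No involution, inner product or tensor product has to be preserved, and no hypothesis is made on isotropy, points or local sections. We also identify Hilsum–Skandalis maps with colimit-preserving tensor functors. As applications, a Grothendieck topos is determined by its bare category of internal sup-lattices, and the Muhly–Renault–Williams equivalence theorem has a converse for positive cones.

## 1. Introduction

A *quantale* is a semigroup in the category of sup-lattices; no unit is assumed. The opens of an open localic groupoid $G$ form a quantale $Q=\mathcal O(G)$ under the product of open sets. A left $Q$-module $M$ is *firm* if the action $Q\otimes_QM\to M$ is bijective. Write $\mathrm{Mod}(G)$ for the category of firm left modules. If $G$ is étale, then $Q$ is unital and these are just the unital modules.

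A *Morita context* between quantales $Q$ and $R$ consists of bimodules $X,Y$ and pairings that make $\left(\begin{smallmatrix}Q&X\\Y&R\end{smallmatrix}\right)$ a quantale under matrix multiplication. It is *full* if the products $xy$ generate $Q$ under joins and the products $yx$ generate $R$.

A *Hilsum–Skandalis bibundle* from $H$ to $G$ is a locale $W$ with commuting left $H$- and right $G$-actions, such that $W\to H_0$ is an open surjection and
$$W\times_{G_0}G_1\to W\times_{H_0}W,\qquad (w,g)\mapsto(w,wg),$$
is an isomorphism. It is *biprincipal* if the same holds with the two sides exchanged. Groupoids are *Morita equivalent* if a biprincipal bibundle exists between them.

### Previous results

Resende [Re] and Protin–Resende [PR] characterized the involutive quantales of étale and open groupoids. Quijano–Resende [QR1] described Morita equivalence of étale groupoids by bimodules with two inner products and a common Hilbert basis. Lawson–Resende [LR] transferred this to pseudogroups. In [QR2], actions are described by modules for groupoids with suitable étale covers. That paper notes that its methods do not seem to work for arbitrary open groupoids, and it leaves Hilsum–Skandalis maps and Morita equivalence untreated.

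There is a separate, ring-style Morita theory of quantales [BV, Pa, Me]. It detects the centre, and hence determines a locale from its module category (see [BV, St]). The reconstructions of a topos from sup-lattices in [JT, Pi, DS, He] use more structure: a tensor product, a category of relations, or a fibre functor.

### New results

Let $G,H$ be arbitrary open localic groupoids, and put $Q=\mathcal O(G)$, $R=\mathcal O(H)$.

**Theorem A (Morita rigidity).** *The following are equivalent.*

1. *$G$ and $H$ are Morita equivalent.*
2. *There is a full Morita context between $Q$ and $R$.*
3. *$\mathrm{Mod}(G)$ and $\mathrm{Mod}(H)$ are equivalent as ordinary categories.*

*Moreover, $Z\mapsto\mathcal O(Z)\otimes_R-$ is an equivalence from the groupoid of biprincipal $G$-$H$-bibundles to the groupoid of equivalences $\mathrm{Mod}(H)\to\mathrm{Mod}(G)$ and natural isomorphisms.*

To my knowledge this is new even for étale groupoids. There it shows that the equivalence relation of [QR1] is the ring-style one, although the introduction of [QR1] states that the two theories do not coincide.

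The category $\mathrm{Mod}(G)$ has a tensor product, defined in §6.

**Theorem B (Tannaka duality).** *A colimit-preserving functor $\mathrm{Mod}(G)\to\mathrm{Mod}(H)$ admits a strong symmetric monoidal structure if and only if it is isomorphic to $\mathcal O(W)\otimes_Q-$ for a Hilsum–Skandalis bibundle $W$ from $H$ to $G$. The monoidal structure is then unique. Natural isomorphisms of such functors correspond bijectively to isomorphisms of bibundles.*

**Theorem C.** *Two Grothendieck toposes are equivalent if and only if their categories of internal sup-lattices are equivalent as ordinary categories.*

Equivalent locally compact groupoids have Morita equivalent C\*-algebras [MRW]. The converse fails already for the two groups of order four. A converse holds for étale groupoids with restricted isotropy if the diagonal subalgebra is remembered [CRST]. For groups, an order isomorphism of group algebras determines the group [Ka]. We show that positivity suffices in general. Let $C_c^+(G)$ be the convolution semiring of nonnegative, continuous, compactly supported functions.

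**Theorem D.** *Let $G,H$ be second countable locally compact Hausdorff groupoids with Haar systems. They are equivalent in the sense of [MRW] if and only if there is a Morita context of semirings*
$$\begin{pmatrix}C_c^+(G)&E\\F&C_c^+(H)\end{pmatrix}$$
*such that the sets $\{\xi\eta>0\}$ and $\{\eta\xi>0\}$, for $\xi\in E$ and $\eta\in F$, form bases for the topologies of $G$ and $H$.*

Here $E$ and $F$ are only commutative monoids, and the products are only assumed biadditive and associative.

The main difficulty in Theorem A is to show that an invertible bimodule is a frame. For unital quantales it is projective, hence a retract of a frame. That argument is unavailable in general, and §4 replaces it.

Working with locales matters. The topologies of $\mathbb Q$ and $\mathbb R$ are linked by a full context with $X=Y=\mathcal O(\mathbb R)$ and pairings $(U+V)\cap\mathbb Q$ and $U+V$. So (2)⇒(1) fails for arbitrary topological groups.

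## 2. Firm modules

We use the following facts from [JT].

- Locales over $T$ correspond to $\mathcal O(T)$-modules that are frames and satisfy the *anchor condition* $ax=a1\wedge x$. Fibre products correspond to tensor products.
- A map $f$ is open when $f^*$ has a left adjoint $f_!$ that is linear over the base. Open maps are stable under pullback and satisfy the Beck–Chevalley condition.
- Open surjections are stable under pullback and are coequalizers of their kernel pairs.

Let $\lambda,\rho:G_1\to G_0$ be the left and right anchors, so $gh$ is defined when $\rho(g)=\lambda(h)$. Put $A=\mathcal O(G_0)$ and $B=\mathcal O(H_0)$. Then $Q$ is an $A$-bimodule, with $aq=\lambda^*a\wedge q$ and $qa=q\wedge\rho^*a$.

The inverse images of multiplication, unit and inversion are written $\Delta:Q\to Q\otimes_AQ$, $\varepsilon:Q\to A$ and $q\mapsto q^*$. The map $\varepsilon$ is an $A$-bilinear frame homomorphism with $\varepsilon(q^*)=\varepsilon(q)$. The product $\mu:Q\otimes_AQ\to Q$ is left adjoint to $\Delta$, and $\mu\Delta=\mathrm{id}$. We have
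$$\Delta(pq)=p\,\Delta(q)=\Delta(p)\,q,\tag{1}$$
$$\varepsilon(pq)=\lambda_!(p\wedge q^*),\tag{2}$$
$$\varepsilon(u)q=\bigvee\{s\le q: ss^*\le u\}.\tag{3}$$

Equation (1) is Beck–Chevalley for the associativity square, which is a pullback in a groupoid. Equation (2) is Beck–Chevalley for the pullback of multiplication along the unit, which is $\lambda$. For (3), the law $gg^{-1}=1_{\lambda(g)}$ gives $\lambda^*\varepsilon(u)=\bigvee\{p\wedge p'^*:pp'\le u\}$; now intersect with $q$. From (2) we get
$$\varepsilon(pq)=\varepsilon\big((p\wedge q^*)q\big),\qquad \varepsilon(qq^*)=\varepsilon(q1)=\lambda_!q,\qquad q=\varepsilon(qq^*)q=q\,\varepsilon(q^*q).\tag{4}$$

A *comodule* is an $A$-module $M$ with a coassociative, counital, $A$-linear map $\delta:M\to Q\otimes_AM$. We write $\delta x=\bigvee x_{(1)}\otimes x_{(2)}$. The next proposition is modelled on the corresponding fact for coseparable corings [BöV].

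**Proposition 2.1.** *Firm modules and comodules form isomorphic categories. The action $\alpha:Q\otimes_AM\to M$ is left adjoint to $\delta$, we have $\alpha\delta=\mathrm{id}$, and*
$$qx=\bigvee\varepsilon(qx_{(1)})\,x_{(2)},\qquad \delta(qx)=q\,\delta(x)=\Delta(q)\,x.\tag{5}$$

*Proof.* Given a comodule, define $qx$ by the first formula. Coassociativity and $\mu\Delta=\mathrm{id}$ give $\alpha\delta=\mathrm{id}$. By coassociativity and (1),
$$\delta(qx)=\bigvee(\varepsilon\otimes1)(q\,\Delta x_{(1)})\otimes x_{(2)}=q\,\delta(x),$$
$$\Delta(q)x=\bigvee(1\otimes\varepsilon)(\Delta(q)x_{(1)})\otimes x_{(2)}=q\,\delta(x).$$
The first line gives $p(qx)=(pq)x$. Applying $1\otimes\varepsilon$ to $q\otimes p\le\Delta(qp)$ gives $q\varepsilon(p)\le qp$. Hence $q\otimes x\le q\delta(x)=\delta(qx)$, so $\alpha\dashv\delta$.

Since $M$ is generated by products $px$, the quotient $Q\otimes M\to Q\otimes_QM$ factors through a map $\pi$ on $Q\otimes_AM$. Now $\pi\delta(qx)=\pi(\Delta(q)x)=q\otimes x$. So $\pi\delta$ inverts the action, and $M$ is firm.

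Conversely, if $M\cong Q\otimes_QM$, the formulas $a(qx)=(aq)x$ and $\delta(qx)=\Delta(q)x$ define a comodule, by (1). Its associated action sends $p\otimes qx$ to $(\varepsilon\otimes1)(p\Delta q)\,x=(pq)x$, so it is the original action. These formulas also show that the constructions are mutually inverse and that the morphisms agree. ∎

The adjunction gives $\delta x=\bigvee\{u\otimes x':ux'\le x\}$. The counit law therefore yields
$$x=\bigvee\{\varepsilon(u)x':ux'\le x\},\qquad \varepsilon(u)x\le ux.\tag{6}$$

Call $u$ a *margin for $x'$ in $x$* if
$$u=u^*,\qquad x'=\varepsilon(u)x',\qquad uux'\le x.$$
In that case $x'\le ux'\le x$. Apply (6) twice, with elements $u_1,u_2$, and put $u=u_1\wedge u_1^*\wedge u_2\wedge u_2^*$. This proves:

**(M)** *Every $x$ is the join of the elements that have a margin in $x$.*

All of this has a right-handed version. A *firm bimodule* is one that is firm on both sides.

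**Corollary 2.2.** *Locales with commuting left $G$- and right $H$-actions correspond to firm $Q$-$R$-bimodules that are frames and satisfy both anchor conditions. Their isomorphisms correspond to bimodule isomorphisms.*

*Proof.* The inverse image of an action is a coaction. Conversely, $\delta$ preserves joins, and it preserves meets because it is a right adjoint. So it is the inverse image of an action. The two coactions commute exactly when their left adjoints do. Finally, a bimodule isomorphism is an order isomorphism, hence a frame isomorphism. ∎

**Lemma 2.3.** *Let $N$ be a firm right $Q$-module and $M$ a firm left $Q$-module. The quotient $\pi:N\otimes_AM\to N\otimes_QM$ has a join-preserving right adjoint*
$$\sigma(n\otimes m)=n\,\delta(m)=\delta(n)\,m,$$
*and $\pi\sigma=\mathrm{id}$. The image of $\sigma$ consists of the invariant elements, meaning those on which $\delta\otimes1$ and $1\otimes\delta$ agree.*

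*Proof.* By (5), the two formulas agree when $n=n'q$, hence always, and they are $Q$-balanced. We get $\pi\sigma=\mathrm{id}$ from $\alpha\delta=\mathrm{id}$, and $\sigma\pi\ge\mathrm{id}$ from (6). The element $n\delta(m)$ is invariant by (5) and coassociativity. If $\xi$ is invariant, then
$$\sigma\pi\xi=(1\otimes\alpha)(\delta\otimes1)\xi=(1\otimes\alpha\delta)\xi=\xi.\qquad∎$$

## 3. Formal Morita theory

The two lemmas of this section adapt standard arguments for rings.

**Lemma 3.1 (Eilenberg–Watts).** *A colimit-preserving functor $F:\mathrm{Mod}(G)\to\mathrm{Mod}(H)$ preserves joins of morphisms. It is isomorphic to $Y\otimes_Q-$, where $Y=F(Q)$ is a firm $R$-$Q$-bimodule. Natural transformations correspond to bimodule maps.*

*Proof.* Firm modules are closed under colimits of modules, and their coproducts are also products. The join of maps $f_i:M\to N$ is the composite $M\to\bigoplus M\to\bigoplus N\to N$, so $F$ preserves it. Thus right multiplication on $Q$ makes $Y$ a bimodule.

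The module $Q\otimes_QM$ is the quotient of $\bigoplus_{m\in M}Q$, with injections $j_m$, by the relations
$$j_{\bigvee m_i}=\bigvee j_{m_i},\qquad j_{qm}=j_m\circ(-\,q).$$
The functor $F$ preserves this presentation, so $F(M)\cong F(Q\otimes_QM)\cong Y\otimes_QM$. Taking $M=Q$ shows that $Y$ is firm on the right. A natural transformation is determined by its component at $Q$, since the maps $Q\to M$ are jointly epimorphic. ∎

Call a context *strict* if $X,Y$ are firm and the pairings induce isomorphisms $X\otimes_RY\cong Q$ and $Y\otimes_QX\cong R$.

**Lemma 3.2.** *A full context with firm bimodules is strict. If a full context exists, then a strict one exists. For a firm bimodule $X$, the functor $X\otimes_R-$ is an equivalence exactly when $X$ belongs to a strict context.*

*Proof.* Let $\phi:N=X\otimes_RY\to Q$ be the pairing of a full context with firm bimodules. For $n\in N$ we have $(xy)n=x\otimes y\phi(n)$. So $qn$ depends only on $q$ and $\phi(n)$. This defines a map $\psi:Q\cong Q\otimes_QQ\to N$ with $\psi(q\phi(n))=qn$. The elements $qn$ generate $N$, so $\psi\phi=\mathrm{id}$ and $\phi$ is bijective. The other pairing is symmetric.

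Given any full context, replace $X,Y$ by the firm bimodules $Q\otimes_QX\otimes_RR$ and $R\otimes_RY\otimes_QQ$. Pair them by multiplying all six factors. The result is again a full context.

A strict context clearly gives an equivalence. Conversely, promote an equivalence to an adjoint equivalence and apply Lemma 3.1. The counit and the inverse of the unit are the pairings. The triangle identities say that $(xy)x'=x(yx')$ and $(yx)y'=y(xy')$. ∎

## 4. Invertible bimodules are frames

Fix a strict context $(X,Y)$. We have no involution relating $X$ and $Y$, and their meets are not yet known to distribute over joins.

Products are associative even when elements of $A$ or $B$ are inserted; for example $(xb)y=x(by)$. This follows by writing $x$ as a join of elements $qx'r$. By (6), replacing a factor $\varepsilon(u)$ next to an element of $X$ or $Y$ by $u$ can only increase a product. Every statement below has symmetric versions, obtained by exchanging $(Q,X)$ with $(R,Y)$ or by reversing all products.

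**Lemma 4.1.** *Put $\ell(x)=\varepsilon(x1_Y)$. Then $\ell(x)x=x$ and $ax=a1_X\wedge x$. The map $\ell$ is an $A$-linear left adjoint and retraction of $a\mapsto a1_X$.*

*Proof.* We have $\varepsilon(xy1_Q)\le\ell(x)$, so $\ell(x)xy=xy$ by (4). By fullness, $\ell(x)xr=xr$ for all $r\in R$. If $v\in R$ is a margin for $x'$ in $x$, then
$$x'\le x'v=\ell(x')x'v\le\ell(x)x.$$
By (M), $x=\ell(x)x$. Also $\ell(a1_X)=a\wedge\varepsilon(1_Q)=a$, which gives the adjunction. Finally, if $x'=a1_X\wedge x$, then $x'=\ell(x')x'\le ax\le x'$. ∎

**Lemma 4.2 (trace identity).** *For $x\in X$ and $y\in Y$,*
$$\varepsilon(yx)=\varepsilon\big(y\,\varepsilon(xy)\,x\big),\qquad \varepsilon(xy)=\varepsilon\big(x\,\varepsilon(yx)\,y\big).$$

*Proof.* It suffices to prove $\le$ in the first identity. By (M), and by intersecting margins, $yx$ is a join of products $y_1x_1$ for which a single $u\in Q$ is a margin for both $y_1$ in $y$ and $x_1$ in $x$. By (6) and fullness,
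$$\varepsilon(y_1x_1)\le\varepsilon(y_1ux_1)=\bigvee_{x_2y_2\le u}\varepsilon(y_1x_2y_2x_1).$$
Fix $x_2,y_2$ with $x_2y_2\le u$, and put
$$t=y_2x_1\wedge(y_1x_2)^*\in R,\qquad w=x_2\,\varepsilon(tt^*)\,y_2\in Q.$$
By (2) and (4),
$$\varepsilon(y_1x_2y_2x_1)=\varepsilon(t^*t)=\varepsilon\big(t^*\varepsilon(tt^*)t\big)\le\varepsilon(y_1wx_1).$$
Now $w\le u$, and also $w\le x_2tt^*y_2\le ux_1y_1u$. Therefore
$$w^*w\le(uux_1)(y_1u)\le xy.$$
So $w=w\varepsilon(w^*w)\le u\varepsilon(xy)$, and $y_1wx_1\le y\varepsilon(xy)x$. ∎

**Lemma 4.3 (shrinking).** *For $x\in X$, $y\in Y$ and $q\in Q$,*
$$\varepsilon(xy)\wedge\varepsilon(q)=\bigvee\{\varepsilon(x'y'):x'\le x,\ y'\le y,\ x'y'\le q\}.$$

*Proof.* Only $\le$ needs proof. By (M), the left side is a join of elements $\varepsilon(x_1y_1)\wedge\varepsilon(u)$ with
$$ux_1\le x,\qquad y_1u\le y,\qquad u\le q.$$
By fullness and (M), $u$ is a join of products $x_2y_2$ for which some $v\in R$ satisfies $x_2=x_2\varepsilon(v)$ and $x_2vy_2\le u$. So it suffices to bound
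$$a=\varepsilon(x_1y_1)\wedge\varepsilon(x_2y_2)=\varepsilon(ax_2y_2).$$

Put $t=y_2x_1\wedge(y_1x_2)^*$. Then $\varepsilon(y_2ax_2)\le\varepsilon(y_2x_1y_1x_2)=\lambda_!t$. Apply Lemma 4.2 to the pair $(ax_2,y_2)$, and then use (3), (4) and (6):
$$a\le\varepsilon\big(x_2\,\lambda_!(\varepsilon(v)t)\,y_2\big)\le\bigvee\{\varepsilon(x_2ss^*y_2):s\le t,\ ss^*\le v\}.$$
For such an $s$, put $x'=x_2s$ and $y'=s^*y_2$. Then
$$x'\le x_2y_2x_1\le x,\qquad y'\le y_1x_2y_2\le y,\qquad x'y'\le x_2vy_2\le q.\qquad∎$$

Write $x\preceq z$ if $\varepsilon(xy)\le\varepsilon(zy)$ for all $y\in Y$.

**Lemma 4.4 (weak distributivity).** *If $x\preceq\bigvee_ix_i$, then $x\preceq\bigvee_i(x\wedge x_i)$.*

*Proof.* Put $z=\bigvee_i(x\wedge x_i)$ and fix $y$. Decompose $x$ by (M) into elements with margins $u\in Q$, and apply Lemma 4.3 to each with $q=u$. This writes $\varepsilon(xy)$ as a join of elements $\varepsilon(x'y')$ with
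$$x'\le x,\qquad y'\le y,\qquad (x'y')^*x'\le x.$$
Fix such a pair and put $b=\varepsilon(y'x')$. By Lemma 4.2 and the hypothesis,
$$\varepsilon(x'y')=\varepsilon(x'by')\le\bigvee_i\varepsilon(x_iby').$$

Each $x_i$ is a join of elements $x^\circ\varepsilon(v)$ with $x^\circ v\le x_i$. By the symmetric form of Lemma 4.3, $\varepsilon(v)\wedge b$ is a join of elements $\varepsilon(y''x'')$ with $x''\le x'$ and $y''x''\le v$. So it suffices to bound $\varepsilon\big(x^\circ\varepsilon(y''x'')y'\big)$ by $\varepsilon(zy)$.

Put $s=x^\circ y''\wedge(x''y')^*\in Q$. By (6) and (4),
$$\varepsilon\big(x^\circ\varepsilon(y''x'')y'\big)\le\varepsilon\big((x^\circ y'')(x''y')\big)=\varepsilon(sx''y').$$
Finally, $sx''\le x^\circ y''x''\le x_i$ and $sx''\le(x'y')^*x'\le x$. Thus $sx''\le z$, as required. ∎

**Theorem 4.5.** *$X$ and $Y$ are frames.*

*Proof.* Let $\bar X$ be the image of the join-preserving map $X\to A^Y$, $x\mapsto\bar x=(\varepsilon(xy))_y$. Its order is induced by $\preceq$. By Lemma 4.4, $\bar x\le\bigvee\bar x_i$ implies $\bar x\le\bigvee(\bar x\wedge\bar x_i)$. Hence $\bar X$ is a frame.

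The right $B$-action descends to $\bar X$, since $(xb)y=x(by)$. If $x\preceq1_Xb$, then Lemma 4.4 and the symmetric form of Lemma 4.1 give $x\preceq x\wedge1_Xb=xb$. So $\bar X$ satisfies the anchor condition, and $\bar X\otimes_BR$ is a frame.

Suppose $x\preceq z$. For all $y\in Y$ and $x'\in X$, formula (5) gives
$$(xy)x'=\bigvee\varepsilon(xy\,x'_{(1)})\,x'_{(2)}\le\bigvee\varepsilon(zy\,x'_{(1)})\,x'_{(2)}=(zy)x'.$$
By fullness, $xr\le zr$ for all $r\in R$. So the right action factors through $\bar X\otimes_BR$, and the composite
$$X\xrightarrow{\ \delta\ }X\otimes_BR\longrightarrow\bar X\otimes_BR\longrightarrow X$$
is the identity.

A sup-lattice retract of a frame is a frame. Indeed, let $j$ be the section and $k$ the retraction. If $x\le\bigvee x_i$, then
$$x=k\bigvee(jx\wedge jx_i)\le\bigvee(x\wedge x_i).$$
The argument for $Y$ is symmetric. ∎

## 5. Proof of Theorem A

A biprincipal bibundle $Z$ has a linking groupoid, with objects $G_0\sqcup H_0$ and arrows $G_1\sqcup Z\sqcup Z^{-1}\sqcup H_1$. This groupoid is open, and its quantale is a Morita context with $X=\mathcal O(Z)$.

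The multiplication $Z\times_{H_0}Z^{-1}\to G_1$ is isomorphic to the projection $G_1\times_{G_0}Z\to G_1$, so it is an open surjection. The same holds for $H$. Thus the context is full, and (1)⇒(2). Its bimodules are firm by Corollary 2.2. By Lemma 3.2, $\mathcal O(Z)\otimes_R-$ is an equivalence, and (2)⇒(3) holds in general.

Now take any equivalence $\mathrm{Mod}(H)\to\mathrm{Mod}(G)$. By §3 it is isomorphic to $X\otimes_R-$ for a strict context $(X,Y)$. By Theorem 4.5, Lemma 4.1 and Corollary 2.2, we have $X=\mathcal O(Z)$ and $Y=\mathcal O(W)$ for locales $Z,W$ with commuting actions. By Lemma 4.1, all four anchors are open surjections.

By Lemma 2.3, the pairing $X\otimes_BY\to X\otimes_RY\cong Q$ has a join-preserving, $A$-bilinear right adjoint. This adjoint is a frame homomorphism. It therefore defines a map $Z\times_{H_0}W\to G_1$ compatible with the anchors. Similarly we obtain $W\times_{G_0}Z\to H_1$.

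These maps and the actions make $G_1\sqcup Z\sqcup W\sqcup H_1$ a localic category $K$. To check associativity, pass to the left adjoints of the inverse images. On pure tensors they are the two bracketings of a triple product in the context, so they agree.

Let $z:T\to Z$ be a generalized point. After pulling back along an open surjection $T'\to T$, there are points $w,w'$ of $W$ such that $zw$ and $w'z$ are defined. These composites lie in $G$ and $H$, so they are invertible. Hence $z$ has the right inverse $w(zw)^{-1}$ and the left inverse $(w'z)^{-1}w'$ over $T'$. Inverses are unique, so the inverse descends to $T$. The same holds for points of $W$, and $K$ is a groupoid.

Consequently $(g,z)\mapsto(gz,z)$ has inverse $(z',z)\mapsto(z'z^{-1},z)$, and likewise for $H$. So $Z$ is biprincipal. This proves (3)⇒(1) and essential surjectivity. Full faithfulness follows from Lemma 3.1 and Corollary 2.2. ∎

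## 6. Proof of Theorem B

For comodules $M,N$, let $M\boxtimes N$ be $M\otimes_AN$ with the diagonal coaction
$$\delta(m\otimes n)=\bigvee(m_{(1)}\wedge n_{(1)})\otimes m_{(2)}\otimes n_{(2)}.$$
This is a symmetric monoidal structure on $\mathrm{Mod}(G)$. Its unit is $A$, with coaction $\lambda^*$.

**From bibundles to tensor functors.** Let $W$ be a Hilsum–Skandalis bibundle. Put $Y=\mathcal O(W)$ and $F=Y\otimes_Q-$. Lemma 2.3 identifies $F(M)$ with the invariant elements of $Y\otimes_AM$. The product
$$(y\otimes m)\cdot(y'\otimes n)=(y\wedge y')\otimes m\otimes n\tag{7}$$
is $H$-equivariant and preserves invariance. Together with $b\mapsto b1_Y$, it gives a lax symmetric monoidal structure $F(M)\boxtimes F(N)\to F(M\boxtimes N)$, $B\to F(A)$.

Principality says that
$$\gamma:Y\otimes_BY\to Y\otimes_AQ,\qquad y'\otimes y\mapsto y'\cdot\delta(y),\tag{8}$$
is bijective, where $y'$ multiplies the first factor. Tensoring with $M$ over $Q$ shows that multiplication $Y\otimes_BF(M)\to Y\otimes_AM$ is bijective. Under these identifications, applying $Y\otimes_B-$ to the structure maps gives the canonical isomorphisms
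$$(Y\otimes_AM)\otimes_Y(Y\otimes_AN)\cong Y\otimes_A(M\otimes_AN),\qquad Y\cong Y\otimes_AA.$$
Since $W\to H_0$ is an open surjection, $B$ is a $B$-linear retract of $Y$. So $Y\otimes_B-$ reflects isomorphisms, and $F$ is strong monoidal.

**From tensor functors to bibundles.** Let $F=Y\otimes_Q-$ be strong symmetric monoidal. As in classical Tannaka theory [DM], we apply $F$ to the regular representation.

In $\mathrm{Mod}(G)$, the object $Q$ is a commutative monoid under $\wedge$. Its unit $\lambda^*$ has the left adjoint retraction $\lambda_!$, which is a module map because $q1=\lambda^*\lambda_!q$. Hence $Y$ has a commutative associative product $y\cdot y'$, bilinear over both $B$ and $A$. Its unit $B\to Y$ has a $B$-linear left adjoint retraction $\kappa=F(\lambda_!)$. In particular the unit element is the top $1_Y$, so $y\cdot y'\le y\wedge y'$.

For $A$-modules $M,N$, consider the map
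$$(Q\otimes_AM)\boxtimes(Q\otimes_AN)\to Q\otimes_A(M\otimes_AN)\tag{9}$$
given by the meet in $Q$. The functor $F$ sends it to (7), with $\cdot$ in place of $\wedge$. This follows from naturality with respect to the maps $q\mapsto q\otimes m$ and $q\mapsto q\otimes n$. Also $F(\delta_M)=\sigma$, and in particular $F(\Delta)=\delta_Y$.

The inverse image of $(g,h)\mapsto(g,gh)$ is an isomorphism $Q\boxtimes Q\to Q\otimes_AQ$. Applying $F$ shows that (8) is bijective.

It remains to prove that the product is idempotent. This is not a multilinear identity, so it does not follow formally. Put $\theta(q)=\gamma^{-1}(1_Y\otimes q)$. Taking left adjoints in $\delta(y)=\gamma(1_Y\otimes y)$ gives
$$yq=(\kappa\otimes1)\gamma^{-1}(y\otimes q)=\bigvee\{\kappa(y\cdot z)\,z':z\otimes z'\le\theta(q)\}.\tag{10}$$
Let $u\in Q$ be a margin for $y'$ in $y$. By (10), $y'\le y'u=\kappa(y')y'u\le\kappa(y)y$. By (M), $y=\kappa(y)y$ for every $y$.

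The multiplication $Y\otimes_BY\to Y$ equals $(1\otimes\varepsilon)\gamma$, so it sends $\theta(u)$ to $1_Y\varepsilon(u)$. It is a homomorphism of commutative monoids. So it also sends the product of $\theta(u)$ with its flip to $1_Y\varepsilon(u)$, and that product lies below both factors. Since $y'=y'\varepsilon(u)$, it follows that $y'$ is a join of elements
$$w=y'\cdot z\cdot z'\quad\text{with}\quad z\otimes z'\le\theta(u),\quad z'\otimes z\le\theta(u).$$
By (10), both $\kappa(w)z$ and $\kappa(w)z'$ lie below $y'u\le y$. Therefore
$$w=\kappa(w)w\le(\kappa(w)z)\cdot(\kappa(w)z')\le y\cdot y.$$
By (M), $y=y\cdot y$.

Thus the product is the meet, and $Y$ is a frame. Bilinearity gives the anchor conditions, so $Y=\mathcal O(W)$ as in Corollary 2.2. The map $\kappa$ shows that $W\to H_0$ is an open surjection, and bijectivity of (8) is principality.

Finally, the coaction of $M\boxtimes N$ is $\delta_M\boxtimes\delta_N$ followed by (9). Apply $F$ and use the injectivity of $\sigma$: the given monoidal structure is the one induced by (7). This proves uniqueness. The statement about isomorphisms follows from Lemma 3.1 and Corollary 2.2. ∎

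## 7. Proof of Theorem C

Write $\mathrm{SL}(\mathcal E)$ for the category of sup-lattices in a topos $\mathcal E$. We use three results of Joyal and Tierney [JT, Chapters II and VI–VIII].

1. Every Grothendieck topos $\mathcal E$ admits an open surjection $\mathrm{Sh}(G_0)\to\mathcal E$. Its kernel groupoid $G$ is an open localic groupoid, and $\mathcal E$ is equivalent to the topos $BG$ of equivariant sheaves.
2. For a locale $L$ in any base topos, sup-lattices in $\mathrm{Sh}(L)$ are equivalent to $\mathcal O(L)$-modules, compatibly with base change.
3. In any base topos, modules satisfy effective descent along open surjections of locales.

The morphism in (1) is localic, so it corresponds to a locale $L$ in $\mathcal E$ with $L\to1$ an open surjection. By (3), $\mathrm{SL}(\mathcal E)$ is equivalent to the category of $\mathcal O(L)$-modules with descent data.

Apply (2) to $L$, $L^2$ and $L^3$ over $\mathcal E$, and to the corresponding locales $G_0$, $G_1$ and $G_1\times_{G_0}G_1$ over sets. A descent datum becomes an $A$-module $M$ with an isomorphism $\lambda^*M\cong\rho^*M$ satisfying the unit and cocycle conditions. By the extension–restriction adjunction this is a comodule; the inverse isomorphism is supplied by inversion in $G$. Proposition 2.1 now gives
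$$\mathrm{SL}(\mathcal E)\simeq\mathrm{Mod}(G).$$

Choose $H$ in the same way for a second topos $\mathcal F$. If $\mathrm{SL}(\mathcal E)\simeq\mathrm{SL}(\mathcal F)$, then $G$ and $H$ are Morita equivalent by Theorem A. Their inclusions into the linking groupoid are open essential equivalences, which induce equivalences of classifying toposes [Mo]. Hence $\mathcal E\simeq BG\simeq BH\simeq\mathcal F$. The converse is clear. ∎

## 8. Proof of Theorem D

Let $G,H$ be as in Theorem D. Their anchors are open because they have Haar systems. Products of locally compact Hausdorff spaces agree with locale products [J], and their fibre products are closed in these products. So $G$ and $H$ are open localic groupoids.

**Lemma 8.1.** *Every localic biprincipal $G$-$H$-bibundle $Z$ is a second countable locally compact Hausdorff space, and is an equivalence in the sense of [MRW].*

*Proof.* We compute in the quantale of the linking groupoid. We first show that $X=\mathcal O(Z)$ is a continuous lattice.

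Fix $x\in X$. By (M), local compactness of $G_1$ and (3), $x$ is a join of elements $x'$ with the following property: there are opens $c,u$ of $G_1$ and a compact set $C$ such that
$$c\subseteq C\subseteq u,\qquad ux'\le x,\qquad x'x'^*\le c.$$
Suppose $x\le\bigvee x_i$ with $(x_i)$ directed, and put $z_i=\bigvee\{z\le x':cz\le x_i\}$. The preimages of the $x_i$ under the action cover the closed sublocale $C\times_{G_0}x'$ of $C\times x'$. Adding its open complement to each preimage gives a directed open cover of $C\times x'$.

The localic tube lemma [Ve] says that, for such a cover, the opens $z$ with $C\times z$ inside one member cover $x'$. Hence $\bigvee z_i=x'$. Moreover,
$$x'\rho_!(z_i)\le x'z_i^*z_i\le cz_i\le x_i.$$
If $b$ is way below $\rho_!(x')$ in $B$, then $b\le\rho_!(z_i)$ for some $i$. So $x'b$ is way below $x$. These elements $x'b$ have join $x'$, and $X$ is continuous.

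A continuous frame is the topology of a locally compact sober space, and finite products of such spaces agree with locale products [J]. All the fibre products involved are closed in such products, so $Z$ is a topological biprincipal bibundle.

The map $G_1\times_{G_0}Z\cong Z\times_{H_0}Z\subseteq Z\times Z$ is a closed embedding. Since $G_0$ is closed in $G_1$, the space $Z$ is Hausdorff. The same embedding shows that the $G$-action is free and proper. Its orbits are the fibres of the open surjection $Z\to H_0$. The symmetric statements hold for $H$.

Finally, $Q$ is generated under joins by countably many products $x_ny_n$, by fullness and the Lindelöf property. Since $X=QX$, the elements $x_nt$, with $t$ in a countable base of $H_1$, form a base of $Z$. ∎

Write $S(f)=\{f>0\}$. Haar systems have full support, so $S(f*f')=S(f)S(f')$ for nonnegative $f,f'$.

Suppose $Z$ is an equivalence. Its linking groupoid has a Haar system extending the given ones [SW]. Inside its convolution algebra take $E=C_c^+(Z)$ and $F=C_c^+(Z^{-1})$. The base condition follows from the fullness proved in §5.

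Conversely, suppose a context $(E,F)$ as in Theorem D is given. We claim that, for $f,f_i\in C_c^+(G)$,
$$S(f)\subseteq\bigcup_iS(f_i)\quad\Longrightarrow\quad S(\eta f\xi)\subseteq\bigcup_iS(\eta f_i\xi).\tag{11}$$
Take $h\in H_1$ outside the union on the right. The map $\omega(f')=(\eta f'\xi)(h)$ is additive and nonnegative on $C_c^+(G)$, hence monotone, and it vanishes on every $f_i$. By compactness, $(f-1/n)_+$ is dominated by a finite sum of the $f_i$, with repetitions allowed. So $\omega$ vanishes on it. Choose $\chi\in C_c^+(G)$ equal to $1$ on the support of $f$. Then $f\le(f-1/n)_++\chi/n$, so $\omega(f)\le\omega(\chi)/n$ for all $n$. This proves (11). The symmetric statement holds for $H$.

The power sets of $C_c^+(G)$, $E$, $F$ and $C_c^+(H)$ form a Morita context of quantales under setwise products. For subsets $U,U'$ of either diagonal corner, put
$$U\sim U'\iff\bigcup_{f\in U}S(f)=\bigcup_{f\in U'}S(f).$$
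For $x,x'\subseteq E$, put $x\sim x'$ if $xy\sim x'y$ and $yx\sim yx'$ for all $y\subseteq F$. Define $\sim$ on subsets of $F$ symmetrically.

These relations respect unions. They also respect products:

- In the diagonal corners, this is the multiplicativity of $S$.
- If $U\sim U'$, then $U(xy)\sim U'(xy)$ by multiplicativity, and $yUx\sim yU'x$ by (11). So $Ux\sim U'x$.
- If $x\sim x'$, then $U(xy)\sim U(x'y)$ and $(yU)x\sim(yU)x'$. So $Ux\sim Ux'$.
- The pairings respect $\sim$ by definition, and the remaining cases are symmetric.

The quotient is a Morita context with corners $\mathcal O(G)$ and $\mathcal O(H)$. It is full by the base condition. Theorem A and Lemma 8.1 now give an equivalence between $G$ and $H$. ∎
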